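\documentclass{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}[THM]{Conjecture}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLA}{Claim}
\theoremstyle{definition}
\newtheorem{CASE}{Case}
\DeclareMathOperator{\dist}{dist}

\title{Spanning trees of graphs with leaves far apart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{leaf distance} of a tree is the smallest distance between two of its leaves, and $i(H)$ denotes the number of isolated vertices of a graph $H$. In 2001 Kaneko conjectured that a connected graph $G$ of order greater than $d$ has a spanning tree with leaf distance at least $d$ if $i(G-S)<2|S|/(d-2)$ for every nonempty vertex set $S$. This is known for $d\le 4$ and for graphs with independence number at most five. We prove it for every $d$ up to a factor tending to $2$: the condition $i(G-S)\le |S|/d$ suffices. We also prove, with the conjectured and best possible constant, the consequence of the conjecture for partitions into long paths.
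\end{abstract}

\section{Introduction}

All graphs are finite and loopless. For an independent set $I$ in a graph $G$, let $N(I)$ be the set of vertices with a neighbor in $I$. We write $i(H)$ for the number of isolated vertices of a graph $H$. A \emph{branch vertex} of a tree is a vertex of degree at least $3$, and the \emph{leaf distance} of a nontrivial tree is the smallest distance between two of its leaves.

We study how far the distances between the leaves of a spanning tree can be controlled. Following a question of Saito, Jackson and Yoshimoto~\cite{JY} conjectured that in a regular nonbipartite connected graph these distances can all be made even. Their conjecture was proved by Ai, Ellingham, Gao, Huang, Liu, Shan, \v{S}pacapan and Yue~\cite{Ai}. A key property of such a graph is that $|N(I)|>|I|$ for every nonempty independent set $I$. The same property allows the distances to be made at least four.

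\begin{THM}[Kaneko, Kano and Suzuki~\cite{KKS}]\label{thm:kks}
Let $G$ be a connected graph of order at least $5$. If $i(G-S)<|S|$ for every nonempty $S\subseteq V(G)$, then $G$ has a spanning tree with leaf distance at least $4$.
\end{THM}

The two forms of the hypothesis are equivalent, because the vertices of an independent set $I$ are isolated in $G-N(I)$, and the isolated vertices of $G-S$ form an independent set whose neighbors lie in $S$. Theorem~\ref{thm:kks} is one case of the following conjecture from 2001.

\begin{CON}[Kaneko~\cite{Kan01}]\label{con:kaneko}
Let $d\ge 3$, and let $G$ be a connected graph of order at least $d+1$. If $i(G-S)<2|S|/(d-2)$ for every nonempty $S\subseteq V(G)$, then $G$ has a spanning tree with leaf distance at least $d$.
\end{CON}

Kaneko~\cite{Kan01} settled the case $d=3$. Erbes, Molla, Mousley and Santana~\cite{EMMS} proved the conjecture for graphs with independence number at most $5$, and hence for $d\ge |V(G)|/3$. See~\cite{LY} for a recent account and some consequences. As far as we know, it was open for each $d\ge5$ whether any condition of the form $i(G-S)\le\varepsilon_d|S|$, with $\varepsilon_d>0$, forces leaf distance $d$. We show that $\varepsilon_d=1/d$ does. This establishes Conjecture~\ref{con:kaneko} up to a factor of $2d/(d-2)$ in the hypothesis. We do not obtain the exact constant.

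Our main theorem, proved in Section~\ref{sec:main}, keeps the leaves away from the branch vertices as well as from each other.

\begin{THM}\label{thm:main}
Let $k\ge1$, and let $G$ be a connected graph in which
$|N(I)|>(2k-1)|I|-k$
for every nonempty independent set $I$. Then $G$ has a spanning tree in which every leaf has distance at least $k$ from every branch vertex.
\end{THM}

The statement about leaf distance follows quickly.

\begin{THM}\label{thm:distance}
Let $d\ge1$, and let $G$ be a connected graph with $i(G-S)\le |S|/d$ for every $S\subseteq V(G)$. Then $G$ has a spanning tree with leaf distance at least $d$.
\end{THM}

\begin{proof}
Let $k=\lceil d/2\rceil$. Every independent set satisfies $|N(I)|\ge d|I|\ge(2k-1)|I|$, so Theorem~\ref{thm:main} gives a spanning tree $T$. If $T$ is a path, then its length is at least $d$, because $G$ has minimum degree at least $d$. Otherwise the path between any two leaves contains a branch vertex, and so has length at least $2k\ge d$.
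\end{proof}

The linear dependence on $k$ and $d$ is necessary. For $k\ge2$, take three disjoint copies of $K_k$ and join one vertex from each by a triangle. Then $|N(I)|\ge(k-1)|I|$ for every independent set $I$. However, every spanning tree has a leaf within distance $k-1$ of a branch vertex, and two leaves within distance $2k-1$ of each other.

A connected $r$-regular graph is nonbipartite exactly when its least adjacency eigenvalue exceeds $-r$. For regular graphs, Theorem~\ref{thm:distance} therefore separates the leaves according to how far the graph is from being bipartite.

\begin{COR}
A connected $r$-regular graph, $r\ge1$, with least eigenvalue $-\theta$ has a spanning tree with leaf distance at least $\lfloor r/\theta\rfloor$.
\end{COR}

\begin{proof}
We use a standard Rayleigh quotient estimate. Let $I$ be a nonempty independent set, and put $a=|I|$ and $b=|N(I)|$. The vector equal to $b$ on $I$, to $-a$ on $N(I)$, and to $0$ elsewhere shows that
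\[
-\theta\le\frac{-2ra^2b+a^2r(b-a)}{ab(a+b)}=-\frac{ra}{b}.
\]
Thus $|N(I)|\ge (r/\theta)|I|$, and Theorem~\ref{thm:distance} applies.
\end{proof}

A \emph{$P_{\ge k}$-factor} is a spanning subgraph whose components are paths with at least $k$ vertices. Every tree with leaf distance at least $2k-1$ has one. To see this, root the tree at a leaf. The $k$-vertex paths going up from the other leaves are disjoint, and they can be extended upward to cover the tree. For this consequence of Conjecture~\ref{con:kaneko}, with $d=2k-1$, we obtain the exact constant in Section~\ref{sec:factor}.

\begin{THM}\label{thm:factor}
Let $k\ge2$. Every graph $G$ with $i(G-S)\le 2|S|/(2k-3)$ for all $S\subseteq V(G)$ has a $P_{\ge k}$-factor. The constant $2/(2k-3)$ cannot be increased.
\end{THM}

The case $k=2$ is due to Akiyama, Avis and Era~\cite{AAE}. For $k=3$ such factors were characterized by Kaneko~\cite{Kan03}, and conditions of the above type were studied by Gao, Wang and Chen~\cite{GWC}.

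\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We try to remove a leaf that is too close to a branch vertex by a sequence of edge exchanges. If an exchange would damage the path leading to another leaf, we first try to remove that leaf. When every attempt fails, we obtain an independent set with few neighbors. The exchanges are of the kind used in P\'osa rotations~\cite{Pos} and in the matroid intersection proof of Lov\'asz's theorem on forests in bipartite graphs~\cite{Lov}. The lexicographic choice that organizes them follows Haxell's method for hypergraph matchings~\cite{Hax}.

We begin with the exchanges. For a tree $T$, let $uTv$ be the path in $T$ from $u$ to $v$. In a rooted tree, every vertex counts as an ancestor and a descendant of itself.

\begin{LEM}\label{lem:exchange}
Let $T$ be a tree rooted at $x_0$, and let $x_1,\dots,x_s$ be other vertices such that $x_\ell$ is not an ancestor of $x_i$ when $\ell>i$. For $1\le i\le s$, let $c_i$ be the parent of $x_i$, let $y_i$ be a descendant of $x_i$, and put $e_i=c_ix_i$ and $f_i=x_{i-1}y_i$. Let $C_0$ be the component of $T-\{e_1,\dots,e_s\}$ containing $x_0$.
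\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item $T-\{e_1,\dots,e_s\}+\{f_1,\dots,f_s\}$ is a tree.
\item If $s\ge2$ and $c_1=c_s$, then $T-\{e_1,\dots,e_{s-1}\}+\{f_2,\dots,f_s\}$ is a tree. Moreover, $c_s\in V(C_0)$, and $e_s$ is the only edge of this tree leaving $C_0$.
\end{enumerate}
\end{LEM}

\begin{proof}
Let $C_i$ be the component of $T-\{e_1,\dots,e_s\}$ containing $x_i$. If $y_i$ lies in $C_\ell$, then $x_\ell$ is a descendant of $x_i$, so $\ell\ge i$. Thus $f_i$ joins $C_{i-1}$ to a component with a larger index, which proves (a). For the same reason $f_2,\dots,f_s$ join $C_1,\dots,C_s$ into one tree. None of $x_1,\dots,x_s$ is an ancestor of $c_1$, so $c_1\in V(C_0)$, and (b) follows.
\end{proof}

Theorem~\ref{thm:main} is trivial if $k=1$ or if $G$ has a Hamilton path, and parallel edges play no role. So from now on $k\ge2$, and $G$ is a connected simple graph in which every spanning tree has a branch vertex.

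Let $T$ be a spanning tree of $G$. The \emph{leg} of a leaf $t$ is the path from $t$ to the nearest branch vertex. The leaf is \emph{long} if its leg has length at least $k$, and \emph{short} otherwise. The \emph{tip} of a long leaf is the path formed by the first $k$ vertices of its leg. Tips are pairwise disjoint and contain no branch vertex. A path in $T$ that meets a tip has an end in that tip.

A \emph{search} in $T$ is a sequence of steps $0,1,\dots,m$, each of which adds vertices to a list and designates some vertices as \emph{heads}. In step $0$ we choose a short leaf, make it a head, and list the vertices of its leg $P_0=W_0$ in order, starting at the leaf. This step has \emph{label} $0$.

In step $i\ge1$ we choose a head $z_i$ and an unlisted neighbor $v_i$ of $z_i$ in $G$ that is not a long leaf of $T$. There are two types of step.
\begin{itemize}\setlength{\itemsep}{0pt}
\item If $v_i$ lies in no tip, the step is \emph{ordinary}. Its label is $0$, and $P_i=z_iTv_i$.
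\item If $v_i$ lies in the tip of a leaf $t$, the step is a \emph{request} for $t$. Its label is $k-\dist_T(t,v_i)\ge1$, and $P_i=tTv_i$.
\end{itemize}
We then extend $P_i$ in $T$ beyond $v_i$, continuing as long as the last vertex has degree $2$ and fewer than $k$ vertices have been added. Call the resulting path $W_i$. We append the unlisted vertices of $W_i$ to the list in their order along $W_i$. In a request, the new head is $t$. In an ordinary step, the new heads are the newly listed vertices of $P_i$ whose predecessors on $P_i$ are branch vertices.

\begin{LEM}\label{lem:search}
Every search has the following properties.
\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item If $P_i$ meets the tip of $t$, then $t$ is requested in step $i$ or earlier. A requested leaf is unlisted before its request, and its whole tip is listed afterward. Heads created in ordinary steps lie in no tip.
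\item Suppose that $u\in V(P_i)$, that $\dist_T(u,w)\le k$, and that $uTw$ has no branch vertex except possibly $w$. Then $w$ is listed by the end of step $i$.
\end{enumerate}
\end{LEM}

\begin{proof}
(a) The path $P_0$ meets no tip, and the path $P_i$ of a request lies in the requested tip. If the path $P_i$ of an ordinary step meets a tip, then $z_i$ lies in that tip. Since $z_i$ lies on some $P_\ell$ with $\ell<i$, the first assertion follows by induction.

In a request for $t$, the path $W_i$ contains the whole tip of $t$. The only other way to list a long leaf is through the extension in an ordinary step, and then the extension traverses its whole tip. So a listed leaf cannot be requested. Finally, any tip met by an ordinary $P_i$ is already listed, and so contains no new head.

(b) We use induction on $i$. We may assume that $u$ lies on no earlier $P_\ell$ and that $w\notin V(P_i)$. Then $uTw$ leaves $P_i$ at a vertex of degree $2$, which must be an end of $P_i$. If this end is $v_i$, then $w\in V(W_i)$. Otherwise the step is ordinary and this end is $z_i\ne u$. Being a head that is not a leaf, $z_i$ has a listed neighbor $c$ in $T$ that is a branch vertex. The path $uTw$ does not enter $z_i$ from $c$, so it continues from $z_i$ to $c$. Hence $w=c$.
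\end{proof}

The \emph{signature} of a search is the sequence obtained by writing, for each step in turn, its label followed by the degrees in $T$ of the vertices it lists, and then writing $\infty$ at the very end. Each step lists a new vertex, so there are finitely many signatures.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that every spanning tree of $G$ has a short leaf. Among the spanning trees with the fewest short leaves, and the searches in them, choose a tree $T$ and a search with lexicographically smallest signature. Unless another tree is named, degrees and tips refer to $T$. We will show that the heads form an independent set that violates the hypothesis.

Adding a step at the end decreases the signature. So does replacing a request, and everything after it, by an ordinary step. Hence:
\begin{enumerate}[label=\rm(S\arabic*)]\setlength{\itemsep}{0pt}
\item At the end of the search, every unlisted neighbor of a head is a long leaf.
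\item Immediately before a request, every unlisted neighbor of a head lies in a tip.
\end{enumerate}

Say that a spanning tree $T'$ \emph{respects} steps $0,\dots,j$ if it has the same short leaves as $T$, and every tip of $T'$ that meets $P_0\cup\dots\cup P_j$ is a tip of $T$. A vertex is \emph{changed} if its incident edges in $T$ and in $T'$ are not the same.

\begin{CLA}\label{cla:replay}
Suppose that $T'$ respects steps $0,\dots,j$.
\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item If no vertex listed in these steps is changed, then they form a search in $T'$ with the same list, heads and labels.
\item Otherwise, let $u$ be the first changed vertex on the list, and let $i\le j$ be the step that lists it. Suppose that $P_i\subseteq T'$, or that step $i$ is ordinary, $u\in V(P_i)$, and $z_iT'v_i$ begins with $z_iTu$. Then $\deg_{T'}(u)\ge\deg_T(u)$.
\end{enumerate}
\end{CLA}

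\begin{proof}
(a) The paths $W_0,\dots,W_j$ and the degrees of their vertices are preserved. The initial leaf is still short, and the requested leaves have the same tips. If step $i\le j$ is ordinary, then $v_i$ lies in no tip of $T'$, since such a tip would meet $P_i$ and so be a tip of $T$. Thus each step can be repeated.

(b) Suppose that $\deg_{T'}(u)<\deg_T(u)$. Repeat the steps before $i$ in $T'$, using (a), and make the same choice in step $i$. If this is step $0$ or an ordinary step, it keeps its type and label, as in (a). If it is a request for $t$, then $t\ne u$ because $\deg_T(t)=1$. So $t$ is unchanged, and is a long leaf of $T'$. Its tip in $T'$ meets $P_i$, and is therefore its tip in $T$. Again the type and label are preserved.

The vertices of $W_i$ before $u$ are unchanged, so the path used in the new step agrees with $W_i$ up to and including $u$. The new signature first differs from the old one at the degree of $u$, where it is smaller. This is a contradiction.
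\end{proof}

A \emph{phase} consists of step $0$ or a request, together with the ordinary steps that follow it before the next request. Its \emph{root} is the head created in its first step. For the remaining claims, fix a phase with first step $j$ and root $t$, and root $T$ at $t$. Let $B=V(P_0\cup\dots\cup P_j)$. Call a vertex \emph{late} if it is not listed in steps $0,\dots,j$.

If $\ell$ is an ordinary step of the phase, then $z_\ell$ is a head of the same phase, by (S2). By induction on $\ell$, the path $tTz_\ell$ is listed before step $\ell$. So the vertices of $P_\ell$ listed in step $\ell$ lie on the part of $P_\ell$ that descends from $tTz_\ell$, and we have the following.
\begin{enumerate}[label=\rm(S\arabic*),start=3]
\item If $w\in V(P_\ell)$ is listed in an ordinary step $\ell$ of the phase, then all proper ancestors of $w$ are listed before $w$, the parent of $w$ is its predecessor on $P_\ell$, and $v_\ell$ is a descendant of $w$.
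\end{enumerate}

\begin{CLA}\label{cla:stuck}
There is no spanning tree $T'$ with both of the following properties.
\begin{enumerate}[label=\rm(\Alph*)]\setlength{\itemsep}{0pt}
\item $T'$ contains $P_i$ for all $i<j$, each end of each edge in $E(T')\setminus E(T)$ is $t$ or is late, and $t$ is not a leaf of $T'$.
\item Every leaf of $T'$ is one of the following:
\begin{enumerate}[label=\rm(\roman*)]\setlength{\itemsep}{0pt}
\item a short leaf of $T$;
\item a long leaf with the same tip in $T$ and $T'$;
\item a long leaf of $T'$ whose tip avoids $B$;
\item when $j>0$, a long leaf of $T'$ outside $B$ whose tip consists of itself followed by the first $k-1$ vertices of the tip of $t$ in $T$.
\end{enumerate}
\end{enumerate}
\end{CLA}

\begin{proof}
Suppose that $T'$ is such a tree. Every short leaf of $T'$ is a short leaf of $T$, so by the choice of $T$ the two trees have the same short leaves. Since $t$ is not a leaf of $T'$, we have $j>0$.

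By Lemma~\ref{lem:search}(a), the tip of $t$ avoids $P_0\cup\dots\cup P_{j-1}$. Hence $T'$ respects steps $0,\dots,j-1$. No vertex listed in these steps gains an edge, so by Claim~\ref{cla:replay}(b) none of them is changed. We can therefore repeat these steps in $T'$, and then choose $z_j$ and $v_j$ again. In $T'$, either $v_j$ lies in no tip, or it lies in a tip of type (iv) and is farther from the leaf than before. In both cases step $j$ has a smaller label, a contradiction.
\end{proof}

A \emph{chain} is a sequence $x_0=t,x_1,\dots,x_s$ of distinct heads of the phase, in the order of the list, together with vertices $y_1,\dots,y_s$. We require that $x_{i-1}y_i\in E(G)$, and that $y_i$ is a descendant of $x_i$, is listed no earlier than $x_i$, and lies in no tip. By (S3), Lemma~\ref{lem:exchange} applies to every chain, and we use its notation $c_i,e_i,f_i$. Each $c_i$ is a branch vertex. For $i\ge1$, the vertices $x_i$ and $y_i$ are late and lie in no tip.

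Every head $x$ of the phase is the last term of a \emph{standard chain}, defined recursively. For $x=t$ take $s=0$. If $x$ is created in an ordinary step $\ell$, append $x$ to the standard chain of $z_\ell$, with $y_s=v_\ell$.

\begin{CLA}\label{cla:distinct}
In every chain, $c_1,\dots,c_s$ are distinct.
\end{CLA}

\begin{proof}
Suppose that $c_a=c_b=c$, where $a<b$ and $b-a$ is as small as possible. By Lemma~\ref{lem:exchange}(b), applied to $t,x_a,\dots,x_b$,
\[
T'=T-\{e_a,\dots,e_{b-1}\}+\{f_{a+1},\dots,f_b\}
\]
is a spanning tree of $G$. Only the distinct branch vertices $c_a,\dots,c_{b-1}$ can decrease in degree, each by at most one. So there is no new leaf. No vertex of a tip is changed. By the choice of $T$, the two trees have the same short leaves and the same tips, and so $T'$ respects all steps.

Let $u$ be the first changed vertex on the list. The vertex $c$ is changed, and it is listed before all ends of the added edges. Hence $u$ is listed no later than $c$, and $\deg_{T'}(u)<\deg_T(u)$. Let $i$ and $\ell$ be the steps that list $u$ and $x_a$, respectively. If $i<\ell$, then $P_i$ contains none of $x_a,\dots,x_{b-1}$, so $P_i\subseteq T'$.

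If $i=\ell$, then $u$ lies on $z_\ell Tc$. The component $C_0$ in Lemma~\ref{lem:exchange}(b) contains $c$. It also contains $z_\ell$, since all ancestors of $z_\ell$ are listed before $x_a$. It does not contain $v_\ell$, which is a descendant of $x_a$. As $cx_b$ is the only edge of $T'$ leaving $C_0$, the path $z_\ell T'v_\ell$ begins with $z_\ell Tc$. In both cases we contradict Claim~\ref{cla:replay}(b).
\end{proof}

The \emph{tree of a chain} is $T^*=T-\{e_1,\dots,e_s\}+\{f_1,\dots,f_s\}$. For the standard chain of $x$ we denote it by $T_x$. Writing $[\,\cdot\,]$ for the indicator of a statement, Claim~\ref{cla:distinct} gives
\begin{equation}\label{eq:degree}
\deg_{T^*}(u)=\deg_T(u)+[u=t]-[u=x_s]+|\{i:y_i=u\}|-\bigl[u\in\{c_1,\dots,c_s\}\bigr].
\end{equation}
If $s\ge1$, then $T^*$ has property (A) of Claim~\ref{cla:stuck}, and every leaf of $T^*$, except possibly $x_s$, is of type (i) or (ii).

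\begin{CLA}\label{cla:independent}
No two heads of the phase are adjacent in $G$.
\end{CLA}

\begin{proof}
Suppose that heads $x$ and $x'$ are adjacent, with $x$ listed first. Append $x_s=x'$ to the standard chain of $x$, with $y_s=x'$. By \eqref{eq:degree}, the tree of this chain has no new leaf. All its leaves are therefore of type (i) or (ii), contrary to Claim~\ref{cla:stuck}.
\end{proof}

\begin{CLA}\label{cla:leaf}
No head of the phase is adjacent in $G$ to a late long leaf.
\end{CLA}

\begin{proof}
Suppose that a head $x$ is adjacent to a late long leaf $w_0$, whose leg begins $w_0w_1\cdots w_k$. By Lemma~\ref{lem:search}(b), none of $w_0,\dots,w_{k-1}$ is in $B$, and neither is $w_k$ if it has degree $2$.

\begin{CASE}
Suppose that $x=t$ and $j>0$.

If $w_k$ is a branch vertex, let $T'=T+tw_0-w_{k-1}w_k$. The new leaf $w_{k-1}$ is of type (iii). If $w_k$ has degree $2$, let $T'=T+tw_0-w_0w_1$. Then $w_1$ is of type (iii) and $w_0$ is of type (iv). In either tree the remaining leaves are of type (i) or (ii), and we contradict Claim~\ref{cla:stuck}.
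\end{CASE}

\begin{CASE}
Suppose that $x\ne t$ or $j=0$.

The vertex $x$ is a leaf of $T_x$. This is clear if $x=t$, and otherwise follows from Claim~\ref{cla:stuck}. Let $R$ be the leg of $x$ in $T_x$, and let $b^-b$ be its last edge, where $b$ is a branch vertex of $T_x$. Define the spanning tree
\[
T'=T_x+xw_0-b^-b.
\]
The leaf $b^-$ of $T'$ is long, because its leg contains $w_0,\dots,w_{k-1}$. All other leaves of $T'$ are of type (i) or (ii). By the choice of $T$, every short leaf of $T$ is therefore a short leaf of $T'$. This excludes $x=t$, for which $j=0$. It also shows that the vertex $y_s$ of the standard chain of $x$ is not a leaf of $T$. Indeed, it would be short in $T$, but in $T'$ it would be $b^-$ or not a leaf.

By \eqref{eq:degree}, it follows that $y_s\ne x$. The path $xTy_s$ consists of descendants of $x$, so it contains no $c_i$ and is a path of $T_x$. Again by \eqref{eq:degree}, $y_s$ is a branch vertex of $T_x$. Thus $R\subseteq xTy_s$, and $R-b$ contains no branch vertex of $T$. As $x$ is late, Lemma~\ref{lem:search}(b) shows that no vertex of $R-b$ within distance $k$ of $x$ lies in $B$.

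If $R$ has length at least $k$, then $x$ is a leaf of type (iii) in $T_x$, and $T_x$ contradicts Claim~\ref{cla:stuck}. Otherwise $R-b$ avoids $B$. Then $b^-b$ lies on none of $P_0,\dots,P_j$, and the tip of $b^-$ in $T'$ is contained in $V(R-b)\cup\{w_0,\dots,w_{k-1}\}$. So $b^-$ is of type (iii), and $T'$ contradicts Claim~\ref{cla:stuck}.
\end{CASE}
Both cases are impossible, and the claim follows.
\end{proof}

\begin{CLA}\label{cla:dense}
Let $\ell$ be an ordinary step of the phase, and let $w\in V(P_\ell)$ be listed in step $\ell$. Then $w$, or one of the $k-1$ vertices preceding it on $P_\ell$, is a head created in step $\ell$.
\end{CLA}

\begin{proof}
Let $F=V(P_0\cup\dots\cup P_{\ell-1})$, so that $B\subseteq F$. Let $u_0=w,u_1,u_2,\dots$ be the vertices met when following $P_\ell$ backward from $w$. Since $z_\ell\in F$, there is a least $a\ge1$ such that $u_a$ is a branch vertex or belongs to $F$.

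Suppose first that $a\le k$. By Lemma~\ref{lem:search}(b), $u_a$ is a branch vertex. If $u_{a-1}$ is listed in step $\ell$, it is the required head. If not, then $a\ge2$ and $u_{a-1}\notin F$, so $u_{a-1}$ lies on the extension of some $P_i$ with $i<\ell$. All vertices of $v_iTu_{a-1}$ have degree $2$ and are listed before step $\ell$. This path therefore avoids both $u_a$ and $w$. Hence $v_i\in\{u_1,\dots,u_{a-1}\}$, which contradicts the choice of $a$ because $v_i\in F$.

It remains to rule out $a>k$. In that case $u_1,\dots,u_k$ have degree $2$ and lie outside $F$. Let $w'$ be the first vertex of $wTv_\ell$ that is $v_\ell$, is a branch vertex, or belongs to $F$. If $w'$ is $v_\ell$ or a branch vertex, put $u=w'$. Otherwise put $u=w$, and note that $\dist_T(w,w')>k$ by Lemma~\ref{lem:search}(b). Let $u^-$ be the predecessor of $u$ on $P_\ell$, and define
\[
T'=T_{z_\ell}+z_\ell v_\ell-u^-u.
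\]
Let $x_0,\dots,x_s$ be the standard chain of $z_\ell$. All ancestors of these heads are listed before step $\ell$, whereas $u$ is a descendant of $w$. So $u$ is not an ancestor of any $x_i$, and in particular it is not one of the $c_i$. By Lemma~\ref{lem:exchange}(a), with $x_{s+1}=u$ and $y_{s+1}=v_\ell$, the graph $T'$ is a spanning tree. Since $v_\ell$ is late and $u^-\notin F$, it has property (A).

We now check (B). All the vertices $x_i,y_i,c_i$ of the standard chain belong to $F$. By \eqref{eq:degree}, the only possible new leaves of $T'$ are $u^-$ and $u$. The $k$ vertices preceding $u$ on $P_\ell$ have degree $2$ and lie outside $F\cup\{v_\ell\}$, so $u^-$ is a leaf of type (iii). If $u=v_\ell$, then the degree of $u$ is unchanged. If $u$ is a branch vertex of $T$, then it has degree at least $2$ in $T'$. In the remaining case $u=w$, and the first $k$ vertices of $wTw'$ form a tip of $T'$ avoiding $F$, so $u$ is of type (iii).

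Finally, no end of $P_\ell$ lies in a tip other than that of $t$, so $P_\ell$ meets no other tip. All other long leaves of $T$ therefore keep their tips. Thus $T'$ contradicts Claim~\ref{cla:stuck}.
\end{proof}

Claims~\ref{cla:independent}--\ref{cla:dense} hold for every phase. Let $I$ be the set of all heads. Suppose that $x,x'\in I$ are adjacent, with $x$ listed first. By Claim~\ref{cla:independent}, $x'$ belongs to a later phase than $x$. It is unlisted immediately before the request that starts its phase, so it lies in a tip by (S2). By Lemma~\ref{lem:search}(a), $x'$ is the root of its phase, and hence a long leaf. This contradicts Claim~\ref{cla:leaf} for the phase of $x$. Thus $I$ is independent. By (S1) and Claim~\ref{cla:leaf}, every vertex of $I\cup N(I)$ is listed.

Step $0$ lists at most $k$ vertices and creates one head. A request lists at most $2k$ vertices and creates one head. By Claim~\ref{cla:dense}, an ordinary step $\ell$ creates $h\ge1$ heads and lists at most $hk$ vertices of $P_\ell$. Including the extension, it lists at most $hk+k\le2kh$ vertices. Therefore
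\[
|I|+|N(I)|\le 2k|I|-k,
\]
contrary to the hypothesis. Hence some spanning tree of $G$ has no short leaf.
\end{proof}

\section{Proof of Theorem~\ref{thm:factor}}\label{sec:factor}

The factor $2$ in the last count comes from extending each $P_i$ by up to $k$ vertices. When the paths need not be joined into a tree, a simpler argument avoids this loss.

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Write $|Q|$ for the number of vertices of a path $Q$, and call $Q$ \emph{small} if $|Q|<k$. Consider the partitions of $V(G)$ into paths that have the fewest paths and, subject to this, the fewest small paths. Suppose that they contain a small path.

Choose such a partition and a sequence $Q_0,\dots,Q_m$ of distinct paths in it, where $Q_0$ is small and each later $Q_i$ contains a neighbor of an end of an earlier path in the sequence. Make the choice so that $(|Q_0|,\dots,|Q_m|,0)$ is lexicographically largest. The sequence cannot be extended, so all neighbors of the ends of its paths lie in $Q_0\cup\dots\cup Q_m$. Ends of different paths are nonadjacent, since the number of paths is minimum.

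Let $i\ge1$, and let $v\in V(Q_i)$ be adjacent to an end of $Q_h$, where $h<i$. The ends of $Q_i$ are distinct and nonadjacent. Otherwise $V(Q_i)$ would be spanned by a path starting at $v$, which could be joined to $Q_h$.

We also have $|Q_i|\le2k-1$. If not, then $Q_i-v$ has a component with at least $k$ vertices. Keep this component as a path, and append the rest of $Q_i$ to $Q_h$ through $v$, forming a path $Q_h'$. The number of paths is unchanged and no new small path is created. By minimality, the path containing $Q_0$ remains small. Then $Q_0,\dots,Q_{h-1},Q_h'$ contradicts our choice.

Let $I$ consist of one end of $Q_0$ and both ends of each of $Q_1,\dots,Q_m$. Then $I$ is independent, $|I|=2m+1$, and
\[
|I|+|N(I)|\le k-1+m(2k-1)<\bigl(k-\tfrac12\bigr)|I|.
\]
For $S=N(I)$ we obtain $i(G-S)\ge|I|>2|S|/(2k-3)$, a contradiction.

For sharpness, join every vertex of $K_s$ to every vertex of $2s+1$ disjoint copies of $K_{k-1}$. A path with at least $k$ vertices contains $a\ge1$ vertices of $K_s$ and meets at most $a+1\le2a$ of the copies. So this graph has no $P_{\ge k}$-factor. Its independent sets satisfy $|N(I)|\ge\bigl(k-2+\frac{s}{2s+1}\bigr)|I|$, and the coefficient tends to $(2k-3)/2$ as $s\to\infty$.
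\end{proof}

\end{document}
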